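# Quiet Planting against Advice: A PCP Theorem That Survives Constant-Rate Leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** An approximation algorithm with advice receives a random $\varepsilon$-fraction of an optimal solution, or a noisy copy of that solution. Such advice is known to improve worst-case guarantees. It has been unclear whether any NP-hardness of approximation survives it. Standard PCPs are error-correcting encodings, so a constant fraction of the proof reveals the witness, and earlier lower bounds assume the Exponential Time Hypothesis together with linear-size PCPs.

We show that hardness survives, assuming only $\mathrm{NP}\neq\mathrm{RP}$. We reduce every NP language to gap-3SAT so that a random constant fraction of a planted solution can be simulated without the witness. Hence Max-3SAT, Max-Cut and Vertex Cover have no approximation scheme with a small constant rate of advice. For Max-$k$-CSP with advice of any rate $p<1$ and large $k$, the best achievable ratio is $2^{-\Theta((1-p)k)}$. The proof plants many solutions using cosets of a linear code whose right-hand sides depend on the scope of a constraint, and repeats this planting in every round of Dinur's gap amplification.

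**Keywords:** Satisfiability, Quiet Planting, Hardness of Approximation, Algorithms with Advice

## 1 Introduction

In Max-3SAT, the input is a set of three-literal clauses, and the goal is to satisfy as many as possible. By the PCP theorem [AS98, ALMSS98], some constant approximation ratio below 1 is NP-hard to achieve, even on satisfiable formulas. Most NP-hardness results for approximation start from this fact.

A recent line of work asks whether a weak hint removes the barrier. The algorithm is told each bit of an optimal solution with probability $\varepsilon$, or it receives a guess for each bit that is correct with probability $(1+\varepsilon)/2$. Such advice does help. Cohen-Addad et al. [CDGLP24] (NeurIPS'24) use it to beat the Goemans–Williamson ratio for Max-Cut. Ghoshal, Makarychev and Makarychev [GMM25] (ICLR'25) obtain near-optimal cuts when the average degree is a large constant. Braverman et al. [BDSW24] (APPROX'24) approximate Independent Set within $\tilde O(\sqrt\Delta/\varepsilon)$ in graphs of degree $\Delta$.

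Less is known about lower bounds. An $\varepsilon$-fraction of an $N$-bit solution can be guessed in time about $2^{\varepsilon N}$, so a small amount of advice cannot help on instances that require time $2^{\Omega(N)}$. In this spirit, [GMM25] show that Max-3-Lin stays hard to approximate beyond $1/2+\eta$, assuming both the Exponential Time Hypothesis and the linear-size PCP conjecture. NP-hardness reductions produce instances of polynomial size, for which guessing is too expensive. This leaves a basic question:

> Is approximation still NP-hard when the algorithm sees a random constant fraction of an optimal solution?

Zero-knowledge PCPs come close to answering it. Gur, O'Connor and Spooner [GOS25] (STOC'25) construct constant-query PCPs in which any $Q$ symbols can be simulated, for any chosen polynomial $Q$. Their proofs are polynomially longer than $Q$, however, so the guarantee covers a vanishing fraction of the symbols.

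Our starting point is the quiet planting of Ahmadi et al. [ABGHO26] (COLT'26). To plant many solutions in a $k$-SAT formula, they draw each sign pattern uniformly from the solutions of $Vx=y$, where $V$ generates a code of distance $r$. The right-hand side $y$ is chosen according to the variables of the clause. Any $r-1$ signs are uniform whatever $y$ is, so $y$ can enforce the planted solutions without being visible locally. We apply this device to the solution instead of the formula.

**Our Contributions.** We answer the question affirmatively. First, we prove a PCP theorem in which a random constant fraction of the proof can be simulated up to exponentially small error (Theorem 2). Second, we derive hardness of approximation with advice for several basic problems, with the optimal exponent up to a constant factor for Max-$k$-CSP (Theorems 7 and 8). To our knowledge, these are the first such lower bounds that assume only $\mathrm{NP}\ne\mathrm{RP}$.

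The proof has two parts. We construct an encoding that hides each label from any $r-1$ symbols and loses a factor in the gap that does not depend on $r$. We then show that alternating this encoding with gap amplification essentially squares the leakage rate in every round, as we trace it back from the proof to the witness.

Our constants are very small. In particular, we do not obtain the sharp thresholds $7/8$ for Max-3SAT or $1/2$ for Max-3-Lin. For the latter, the result of [GMM25] gives a better ratio under its stronger assumptions.

## 2 Preliminaries

**General Notation.** For an assignment $x$ and a set $T$ of variables, $x[T]$ is the restriction of $x$ to $T$. Distances between distributions are in total variation.

**Constraint Graphs.** A constraint graph $G$ has a vertex set $V$, a multiset $E$ of edges (loops are allowed), an alphabet $\Sigma$, and a relation $R_e\subseteq\Sigma^2$ for each edge $e=(u,v)$. Its size is $|V|+|E|$. We write $\mathrm{unsat}(G)$ for the least fraction of edges violated by an assignment. The *blow-up* of a transformation is the ratio of output size to input size.

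**Algorithms with Advice.** Let $x^*\in\{0,1\}^N$ be an optimal solution. Following [CDGLP24, GMM25], we consider two models.

- *Subset advice* of rate $p$ is the pair $(T,x^*[T])$, where $T$ contains each coordinate independently with probability $p$.
- *Label advice* of rate $p$ is a string that agrees with $x^*$ on each coordinate independently with probability $(1+p)/2$.

A *$\rho$-approximation with $p$-advice* is a randomized polynomial-time algorithm whose expected value is within a factor $\rho$ of the optimum, for every instance and every optimal $x^*$. Filling the unrevealed coordinates with random bits turns subset advice into label advice. We therefore prove lower bounds for subset advice, and they hold in both models. Rates are fixed dyadic rationals, so they can be sampled exactly.

**Sparse Sets and Local Maps.** A random set $T$ is *$p$-sparse* if $\Pr[W\subseteq T]\le p^{|W|}$ for every fixed set $W$. The set revealed by advice of rate $p$ is $p$-sparse.

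A deterministic map $x\mapsto x'$ is *$(K,B)$-local* if each coordinate of $x'$ is computed from a specified set of at most $K$ coordinates of $x$, and each coordinate of $x$ belongs to at most $B$ of these sets. The sets and the coordinate functions must be computable in polynomial time.

**Gap Amplification.** We use the following results of Dinur.

**Fact 1** ([Din07]). *There are an alphabet $\Sigma_0$ and a constant $\beta\in(0,1]$ such that the following transformations can be computed in polynomial time. Let $G$ have alphabet $\Sigma$ and degree at most $\Delta$.*

*(a) $\mathrm{Red}(G)$ has alphabet $\Sigma_0$ and satisfies $\mathrm{unsat}(\mathrm{Red}(G))\ge\beta\,\mathrm{unsat}(G)$. A $(2,B)$-local map takes satisfying assignments of $G$ to satisfying assignments of $\mathrm{Red}(G)$. The degree, the blow-up and $B$ are bounded in terms of $|\Sigma|$ and $\Delta$.*

*(b) If $\Sigma=\Sigma_0$ and $t$ is an even constant, then $\mathrm{Pow}_t(G)$ satisfies*
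$$\mathrm{unsat}(\mathrm{Pow}_t(G))\ge\beta\sqrt t\,\min\{\mathrm{unsat}(G),1/t\}.$$
*A $(K_t,B)$-local map takes satisfying assignments to satisfying assignments. The alphabet and $K_t$ depend only on $t$. The degree and the blow-up are bounded in terms of $t$, and $B$ is bounded in terms of $t$ and $\Delta$.*

Part (a) is her composition lemma. Part (b) is her preprocessing lemma followed by her amplification lemma. The locality claims are read off the completeness proofs. In (a), each new variable is either a bit of the encoding of one label or an auxiliary variable of the tester on one edge. In (b), preprocessing replaces each vertex by at most $2\Delta$ copies and yields a graph of absolute constant degree. Powering then labels each vertex with the labels within distance $t/2$ of it.

## 3 Quiet planting against advice

Our main result plants a random solution in a gap-3SAT instance so that advice about this solution can be produced without knowing any witness. The proof is in Appendix C.

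**Theorem 2.** *There are absolute constants $\varepsilon,\gamma>0$ and $D$ such that every language $\Pi\in\mathrm{NP}$ has three polynomial-time algorithms: a deterministic reduction, a randomized planter, and a randomized simulator $\mathrm{Sim}$. The reduction maps an input $z$ of length $n$ to a 3-CNF formula $\varphi_z$ in which each variable occurs at most $D$ times. Moreover:*

1. *If $z\notin\Pi$, every assignment violates at least a $\gamma$ fraction of the clauses of $\varphi_z$.*
2. *Given $z\in\Pi$ and a witness, the planter outputs a random assignment $x$ that always satisfies $\varphi_z$.*
3. *For this $x$ and every $\varepsilon$-sparse set $T$ independent of $x$, the pairs $(T,x[T])$ and $(T,\mathrm{Sim}(z,T))$ are within distance $2^{-n}$.*

We state the third item for all sparse sets because sparsity, unlike independence, is preserved by gadget reductions.

Multiple solutions are essential here. A PCP typically encodes different witnesses by strings that are far apart. The next observation shows that hiding the witness then requires exponentially many solutions per witness. Neither a deterministic encoding nor a mask with $o(N)$ random bits is enough.

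**Proposition 3.** *Let $x$ and $x'$ be random strings supported on $\mathcal A,\mathcal A'\subseteq\{0,1\}^N$. Suppose that every member of $\mathcal A$ is at Hamming distance at least $\delta N$ from every member of $\mathcal A'$. If the rate-$\varepsilon$ subset advice for $x$ is within distance $1/2$ of that for $x'$, then $|\mathcal A'|\ge e^{\varepsilon\delta N}/2$.*

*Proof.* Consider the event that the advice is consistent with some member of $\mathcal A'$. It has probability $1$ under $x'$. Under $x$, a union bound gives probability at most $|\mathcal A'|(1-\varepsilon)^{\delta N}$. This quantity must be at least $1/2$. ∎

## 4 Universal leakage bound for $(r-1)$-wise quiet encodings

We first isolate the property that is responsible for hiding. Exact $(r-1)$-wise uniformity, as in [ABGHO26], is too much to ask of a solution, since its symbols must satisfy local constraints. We require instead that fewer than $r$ symbols say nothing about a label.

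**Definition 4.** Consider a randomized map $x\mapsto x'$ from a set of assignments on $V$ to assignments on $V'$. Suppose each variable of $V'$ has one or two *owners* in $V$, and each variable of $V$ owns at most $L$ variables. For $T'\subseteq V'$, call $v\in V$ *exposed* if it owns at least $r$ members of $T'$. The map is *$(r-1)$-wise quiet with load $L$* if a polynomial-time algorithm, given $T'$ and the values of $x$ on the exposed variables, samples exactly from the law of $x'[T']$.

One quiet map still exposes a constant fraction of the labels. A chain of such maps does much better, even when arbitrary local maps are placed between them.

**Theorem 5.** *For all $K,B,L$ there is $p_0>0$ with the following property. Let $x_0\to x_1\to\dots\to x_\ell$ be a chain of assignments on $V_0,\dots,V_\ell$. Each step applies a $(4K-1)$-wise quiet map with load $L$, using fresh randomness, and then a $(K,B)$-local map. There is a simulator $\mathrm{Sim}$, running in time polynomial in the total size of the chain, that receives no information about $x_0$. For every $p_0$-sparse $T\subseteq V_\ell$ independent of the chain, the pairs $(T,x_\ell[T])$ and $(T,\mathrm{Sim}(T))$ are within distance $|V_0|\,2^{-2^\ell}$.*

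The proof is in Appendix C. Note that $p_0$ does not depend on $\ell$.

## 5 Construction of $(r-1)$-wise quiet encodings

The simplest quiet encoding splits every label into $r$ additive shares. Checking a constraint then requires reading all the shares, and returning to two queries divides the gap by about $r$. This loss is fatal. Powering gains a factor of order $\sqrt t$, but its locality $K_t$ is exponential in $t$, and Theorem 5 needs $r>K_t$. The loss in the gap must therefore be independent of $r$.

We achieve this with two families of cosets.

- For a vertex $v$, we draw a bivariate polynomial $F_v$ uniformly subject to $F_v(0,0)=x_v$. This is a coset of a linear code, and the label is its syndrome.
- For an edge $(u,v)$, we express the constraint by equations $P(x_u,x_v)=0$. We then draw $(Q,Q')$ uniformly from the solutions of the linear system $XQ+YQ'=P(F_u,F_v)$. As in [ABGHO26], the left-hand side is fixed and the right-hand side depends on the scope. The system is solvable exactly when $P(x_u,x_v)=0$.

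The new symbols are restrictions of these polynomials to rows, columns and points of a grid that avoids the axes. A few lines reveal nothing about the origin, while a single random point suffices to test the equation. The details are in Appendix B.

**Theorem 6.** *Fix $\Sigma$, $\Delta$ and $r\ge2$. A polynomial-time transformation maps each constraint graph $G$ over $\Sigma$ of degree at most $\Delta$ to a constraint graph $\mathrm{Share}_r(G)$ such that:*

1. *$\mathrm{unsat}(\mathrm{Share}_r(G))\ge\mathrm{unsat}(G)/600$.*
2. *A polynomial-time $(r-1)$-wise quiet map takes satisfying assignments of $G$ to satisfying assignments of $\mathrm{Share}_r(G)$.*
3. *The alphabet size, degree, blow-up and load are bounded in terms of $|\Sigma|$, $\Delta$ and $r$.*

## 6 Worst-case analysis of algorithms with advice

An algorithm with advice must succeed for every optimal solution, and hence for the one drawn by our planter. Running it on simulated advice gives an ordinary randomized algorithm. This yields the following results, proved in Appendix D.

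**Theorem 7.** *Assume $\mathrm{NP}\ne\mathrm{RP}$.*

1. *There are constants $\varepsilon,\delta>0$ such that Max-3SAT and weighted Max-Cut have no $(1-\delta)$-approximation with $\varepsilon$-advice, and Minimum Vertex Cover has no $(1+\delta)$-approximation with $\varepsilon$-advice.*
2. *For every $\rho>0$ there is $\varepsilon>0$ such that Maximum Independent Set has no $\rho$-approximation with $\varepsilon$-advice, even on graphs of bounded degree.*

For constraints of larger arity, we can allow any rate below 1.

**Theorem 8.** *There is an absolute constant $c>0$ such that the following holds for all $p\in[0,1)$ and $k\ge\frac1{c(1-p)}$. Boolean Max-$k$-CSP has a $2^{-(1-p)k}$-approximation with $p$-advice. Unless $\mathrm{NP}=\mathrm{RP}$, it has no $2^{-c(1-p)k}$-approximation with $p$-advice, even on satisfiable instances.*

For example, for a large enough constant $k$, it is hard to satisfy $1\%$ of the constraints even after seeing a random $99\%$ of a satisfying assignment.

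## 7 Related work

Zero-knowledge PCPs were developed by Kilian, Petrank and Tardos [KPT97], and the constant-query version is due to [GOS25]. From the latter we take the principle that composition preserves zero knowledge when each new symbol depends on few old ones. These works bound the number of symbols read, which may be chosen adversarially. We allow a constant fraction of the symbols but require them to be random, so the two guarantees are incomparable.

The ingredients of our encoding are classical. Hiding a value at the origin of a random polynomial is due to Shamir [Sha79], and computing on bivariate sharings goes back to [BGW88]. Ishai et al. [IKOS07] turn such protocols into zero-knowledge proofs. Certifying vanishing by quotient polynomials follows Ben-Sasson and Sudan [BS08]. Lemma 9 is a weak form of the bivariate tests of [AS98, PS94], and we include a short proof because we can afford a very large grid.

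The repeated squaring in Theorem 5 is the threshold argument from fault-tolerant computation [AB97]. Ajtai [Ajt11] and Ananth, Ishai and Sahai [AIS18] construct circuits that tolerate random leakage of their wires at a constant rate. Those constructions provide no constant soundness gap. Our contribution is to maintain a constant gap and a constant leakage threshold together.

Two problems remain. One is to obtain Håstad's sharp thresholds [Hås01] with advice. Parallel repetition copies each label polynomially many times, so it is not local in our sense. The other is to tolerate an adversarially chosen constant fraction of the proof.

## Appendix A. Preliminaries - Bivariate polynomials

Let $\mathbb F$ be a finite field, and let $\Gamma\subseteq\mathbb F\setminus\{0\}$ have size $M$. Write $\mathcal P_k$ for the polynomials in $\mathbb F[X,Y]$ of degree at most $k$ in each variable. A *line* is a row $Y=b$ or a column $X=a$, where $a,b\in\Gamma$. For a set $\Lambda$ of lines, $F|_\Lambda$ is the list of univariate restrictions of $F$ to these lines.

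**Lemma 9.** *Let $M\ge2^{k+3}(k+1)$. For $a,b\in\Gamma$, let $R_b$ and $C_a$ be univariate polynomials of degree at most $k$. Suppose that $R_b(a)=C_a(b)$ for all but at most $M^2/100$ pairs $(a,b)$. Then some $F\in\mathcal P_k$ satisfies $R_b=F(\cdot,b)$ for all but at most $M/25$ values of $b$.*

*Proof.* Call a column *good* if it disagrees with at most $M/50$ rows. At least $M/2$ columns are good. Choose $k+1$ distinct rows at random. A good column agrees with all of them with probability at least $(49/50-k/M)^{k+1}\ge2^{-(k+1)}$. So for some choice of rows, there is a set $S$ of at least $M/2^{k+2}\ge2(k+1)$ good columns that agree with all of them.

Let $F\in\mathcal P_k$ interpolate the chosen rows. For $a\in S$, the polynomials $C_a$ and $F(a,\cdot)$ agree at $k+1$ points, so they are equal. The columns in $S$ contain at most $|S|M/50$ disagreements. Hence at most $M/25$ rows disagree with more than half of these columns. Every other row $R_b$ agrees with $F(\cdot,b)$ at $|S|/2\ge k+1$ or more points, and therefore equals it. ∎

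For $H\in\mathcal P_k$ with $H(0,0)=0$, define
$$\mathrm{Sol}_k(H)=\{(Q,Q')\in\mathcal P_k^2:\ XQ+YQ'=H\}.$$
This affine space is nonempty, because every monomial of $H$ is divisible by $X$ or by $Y$.

**Lemma 10.** *Let $\Lambda$ be a set of lines.*

*(i) If $|\Lambda|\le k$ and $F$ is uniform in $\{F\in\mathcal P_k:F(0,0)=s\}$, then the law of $F|_\Lambda$ does not depend on $s$.*

*(ii) If $(Q,Q')$ is uniform in $\mathrm{Sol}_k(H)$, then the law of $(Q|_\Lambda,Q'|_\Lambda)$ depends on $H$ only through $H|_\Lambda$.*

*Proof.* Let $Z$ be the product of the factors $X-a$ and $Y-b$ that define the lines of $\Lambda$. Then $Z$ vanishes on these lines, and $Z(0,0)\ne0$ because $0\notin\Gamma$.

For (i), we have $Z\in\mathcal P_k$. Adding $(s'-s)Z/Z(0,0)$ is a bijection from the coset for $s$ to the coset for $s'$, and it preserves $F|_\Lambda$.

For (ii), suppose that $H,\tilde H\in\mathcal P_k$ vanish at the origin and agree on $\Lambda$. Each factor of $Z$ divides $\tilde H-H$, and these factors are distinct irreducibles. Hence $\tilde H-H=ZW$ for a polynomial $W$, and $W(0,0)=0$. Write $W=XW_1+YW_2$, where $W_1$ and $W_2$ have degree at most that of $W$ in each variable. Then $ZW_1,ZW_2\in\mathcal P_k$. Adding $(ZW_1,ZW_2)$ is a bijection from $\mathrm{Sol}_k(H)$ to $\mathrm{Sol}_k(\tilde H)$ that preserves restrictions to $\Lambda$. ∎

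## Appendix B. Construction of $(r-1)$-wise quiet encodings - Proof of Theorem 6

**Parameters.** Set
$$h=r-1,\qquad k=2|\Sigma|h,\qquad M=2^{k+3}(k+1).$$
Take a field $\mathbb F$ of characteristic 2 with more than $\max\{M,|\Sigma|\}$ elements. Identify $\Sigma$ with a subset of $\mathbb F$, and fix $\Gamma$ as in Appendix A. For each edge $e$, define
$$P_{e,1}(s,s')=\prod_{\sigma\in\Sigma}(s-\sigma),\qquad P_{e,2}(s,s')=\prod_{\sigma\in\Sigma}(s'-\sigma).$$
Let $P_{e,3}$ be the polynomial of degree less than $|\Sigma|$ in each variable that equals $0$ on $R_e$ and $1$ on $\Sigma^2\setminus R_e$. The common zeros of these three polynomials in $\mathbb F^2$ are exactly $R_e$. Each has total degree at most $2|\Sigma|$, so $P_{e,j}(F,F')\in\mathcal P_k$ whenever $F,F'\in\mathcal P_h$.

**The new graph.** There are three kinds of variables.

- For a vertex $v$ and a line $\lambda$, the variable $(v,\lambda)$ holds a univariate polynomial of degree at most $h$.
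- For an edge $e$ and a line $\lambda$, the variable $(e,\lambda)$ holds six univariate polynomials of degree at most $k$.
- For an edge $e$ and a point $\omega\in\Gamma^2$, the variable $(e,\omega)$ holds a tuple $(f,f',q_1,q_1',q_2,q_2',q_3,q_3')\in\mathbb F^8$.

The alphabet is the disjoint union of the three types, and a constraint rejects any value of the wrong type.

For each edge $e=(u,v)$ and each point $\omega=(a,b)$ we add six constraints. They join $(e,\omega)$ to $(u,\lambda)$, $(v,\lambda)$ and $(e,\lambda)$, where $\lambda$ is the row or the column through $\omega$. Each constraint checks that
$$P_{e,j}(f,f')=a\,q_j+b\,q_j'\qquad(j=1,2,3).\tag{1}$$
It also checks that the line variable, evaluated at $\omega$, matches the corresponding entries of $(e,\omega)$. These entries are $f$ for $u$, $f'$ for $v$, and the last six for $e$.

The owner of $(v,\lambda)$ is $v$. The owners of $(e,\lambda)$ and $(e,\omega)$ are the endpoints of $e$. The load is at most $2M+\Delta(2M+M^2)$, and the other bounds in item 3 are immediate.

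**Planting.** Given a satisfying assignment $x$ of $G$, proceed as follows.

1. For each vertex $v$, independently draw $F_v$ uniformly from $\{F\in\mathcal P_h:F(0,0)=x_v\}$.
2. For each edge $e=(u,v)$ and each $j$, independently draw $(Q_{e,j},Q'_{e,j})$ uniformly from $\mathrm{Sol}_k(P_{e,j}(F_u,F_v))$.
3. Assign to each new variable the corresponding restrictions or values of these polynomials.

Step 2 is possible because $(x_u,x_v)\in R_e$. The resulting assignment $x'$ satisfies every constraint. All draws are from constant-size affine spaces in characteristic 2, so they can be made exactly with fair coins.

**Lemma 11.** $\mathrm{unsat}(\mathrm{Share}_r(G))\ge\mathrm{unsat}(G)/600$.

*Proof.* Fix an assignment to the new graph. We may assume that all values have the right type, since correcting a wrong type violates no additional constraint.

For each vertex $v$, look for $F_v\in\mathcal P_h$ that matches all but at most $M/25$ of the row variables of $v$. There is at most one such polynomial, since two of them would share more than $h$ rows. If it exists and $F_v(0,0)\in\Sigma$, label $v$ with $F_v(0,0)$. Otherwise label $v$ arbitrarily.

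Suppose that at most $M^2/100$ of the $6M^2$ constraints belonging to $e=(u,v)$ are violated. We show that the labels satisfy $e$. Call a point *passing* if all six of its constraints hold. At a passing point, the row and the column agree in each of eight tables: one for $u$, one for $v$, and six for $e$. Applying Lemma 9 to each table gives $F_u,F_v\in\mathcal P_h$ and $Q_j,Q_j'\in\mathcal P_k$ for $j=1,2,3$.

At least a $1-\frac8{25}-\frac1{100}>\frac12$ fraction of the points are passing and lie on a row matched by all eight polynomials. By (1), the polynomial
$$P_{e,j}(F_u,F_v)-XQ_j-YQ_j'$$
vanishes at all these points. Its total degree is at most $2k+2\le M/4$, so by the Schwartz–Zippel lemma it is zero. Evaluating at the origin gives $P_{e,j}(F_u(0,0),F_v(0,0))=0$ for all $j$. Hence $(F_u(0,0),F_v(0,0))\in R_e$, and these values are the labels of $u$ and $v$.

Thus every edge violated by the labeling has more than a $1/600$ fraction of its constraints violated. All edges have the same number of constraints, and the lemma follows. ∎

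**Lemma 12.** *The map $x\mapsto x'$ is $(r-1)$-wise quiet.*

*Proof.* Fix a set $T'$ of new variables. Associate a line with each new variable: its own line, or, for a point variable, the row through the point. Let $\Lambda_v$ be the set of lines associated with members of $T'$ owned by $v$. Let $\Lambda_e$ be the set of lines associated with members of $T'$ of the form $(e,\cdot)$. For $e=(u,v)$ we have $\Lambda_e\subseteq\Lambda_u\cap\Lambda_v$. Therefore $x'[T']$ is a function of the restrictions $F_v|_{\Lambda_v}$, $Q_{e,j}|_{\Lambda_e}$ and $Q'_{e,j}|_{\Lambda_e}$. It suffices to sample these.

For each vertex $v$, independently draw $\tilde F_v$ as in step 1. Use the value $x_v$ at the origin if $v$ is exposed, and the value $0$ otherwise. An unexposed vertex has $|\Lambda_v|\le r-1=h$. By Lemma 10(i), the family $(\tilde F_v|_{\Lambda_v})_v$ has the same law as $(F_v|_{\Lambda_v})_v$.

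Next, for each $e=(u,v)$ and each $j$, search the constant-size set $\mathcal P_k$ for a polynomial $H$ with
$$H(0,0)=0,\qquad H|_{\Lambda_e}=P_{e,j}(\tilde F_u,\tilde F_v)|_{\Lambda_e}.$$
Such an $H$ exists with probability 1. Indeed, the required restriction has the same law as in the real planting, where $H=P_{e,j}(F_u,F_v)$ works. Draw a uniform element of $\mathrm{Sol}_k(H)$, independently for each $(e,j)$, and restrict it to $\Lambda_e$.

In the real planting, the pairs $(Q_{e,j},Q'_{e,j})$ are independent given all the $F_v$. By Lemma 10(ii), the conditional law of each pair on $\Lambda_e$ depends only on $F_u|_{\Lambda_e}$ and $F_v|_{\Lambda_e}$, and it is the law that we sampled. The two joint laws are therefore equal. ∎

This proves Theorem 6. If the search fails, which cannot happen when the given values come from a satisfying assignment, the sampler outputs arbitrary values.

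## Appendix C. Universal leakage bound - Proof of Theorems 5 and 2

We trace the revealed set backwards through the chain, recording which coordinates are needed at each level. We show that with high probability none are needed at level 0. We then sample the needed coordinates forwards. A single counting lemma handles both kinds of map.

**Lemma 13.** *Consider a bipartite graph between sets $U$ and $V$, with degrees at most $K$ on $U$ and at most $B$ on $V$. Let $T\subseteq U$ be $p$-sparse. Then the set of vertices of $V$ with at least $s$ neighbors in $T$ is $(2^Bp^{s/K})$-sparse.*

*Proof.* We may assume $p\le1$. Fix $W\subseteq V$, and suppose each of its vertices has at least $s$ neighbors in $T$. Then at least $s|W|$ edges join $W$ to $T$, so $T$ contains at least $s|W|/K$ neighbors of $W$. The neighborhood of $W$ has at most $2^{B|W|}$ subsets. Each subset of size at least $s|W|/K$ lies in $T$ with probability at most $p^{s|W|/K}$. A union bound completes the proof. ∎

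**Proof of Theorem 5.** Write each step as $x_i\to y_i\to x_{i+1}$, where the first map is quiet and the second is local. Put $T_\ell=T$. Given $T_{i+1}$, let $U_i$ be the set of coordinates of $y_i$ from which $x_{i+1}[T_{i+1}]$ is computed. Let $T_i\subseteq V_i$ be the set of variables exposed by $U_i$. All these sets are functions of $T$ alone.

Suppose $T_{i+1}$ is $p$-sparse. By Lemma 13 with $s=1$, the set $U_i$ is $(2^Bp^{1/K})$-sparse. Apply the lemma again to the ownership relation, with degree bounds $2$ and $L$ and threshold $s=4K$. It shows that $T_i$ is sparse with parameter
$$2^L\big(2^Bp^{1/K}\big)^{2K}=Cp^2,\qquad\text{where }C=2^{L+2KB}.$$
Set $p_0=1/(2C)$. By induction, $T_{\ell-j}$ is $(2^{-2^j}/C)$-sparse. In particular,
$$\Pr[T_0\neq\emptyset]\le|V_0|\,2^{-2^\ell}.$$

If $T_0\ne\emptyset$, the simulator outputs arbitrary values. Otherwise it starts from the empty string $x_0[T_0]$. Suppose it holds a sample with the law of $x_i[T_i]$. By Definition 4, the conditional law of $y_i[U_i]$ given $x_i$ can be sampled from $x_i[T_i]$. So the simulator obtains a sample with the law of $y_i[U_i]$, and from it computes a sample with the law of $x_{i+1}[T_{i+1}]$. After $\ell$ steps it has exactly the law of $x_\ell[T]$. The simulation is therefore exact for every $T$ with $T_0=\emptyset$. ∎

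**Proof of Theorem 2.** We fix the constants in the following order.

1. Choose an even $t$ with $\beta^2\sqrt t\ge1200$. Let $\Sigma$ be the alphabet of $\mathrm{Pow}_t$, and let $\Delta\ge4$ bound its degree. We may assume $|\Sigma|\ge3$.
2. Put $K=2K_t$ and $r=4K$. This fixes the alphabet, the degree and the load $L$ of $\mathrm{Share}_r$.
3. By Fact 1, applying $\mathrm{Red}$ and then $\mathrm{Pow}_t$ to an output of $\mathrm{Share}_r$ transforms satisfying assignments by a $(K,B)$-local map, for some constant $B$.
4. Take $p_0$ from Theorem 5.

This order is not circular. The constants $B$ and $L$ depend on $r$, but $K$ and the loss in the gap do not.

*The reduction.* Three-colorability of graphs of degree at most 4 is NP-complete [GJS76], and the standard reductions map witnesses to colorings in polynomial time. So $z$ yields a constraint graph $G_0=(V_0,E_0)$ over $\Sigma$, of degree at most $\Delta$, that is satisfiable exactly when $z\in\Pi$. Define
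$$G_{i+1}=\mathrm{Pow}_t(\mathrm{Red}(\mathrm{Share}_r(G_i)))\qquad\text{for }0\le i<\ell=\lceil\log_2(n+|V_0|+|E_0|)\rceil.$$
Every $G_i$ has alphabet $\Sigma$ and degree at most $\Delta$. Each round has the same constant bound on its blow-up, so $G_\ell$ has size $\mathrm{poly}(n)$.

To obtain $\varphi_z$, encode the labels of $G_\ell$ in binary, mapping bit patterns onto $\Sigma$. Express each edge constraint by a constant number of clauses on exactly three distinct variables, using auxiliary variables private to that edge. Each variable occurs a bounded number of times. Satisfying assignments of $G_\ell$ extend to satisfying assignments of $\varphi_z$ by a $(2,B')$-local map, for a constant $B'$.

*Soundness.* Let $u_i=\mathrm{unsat}(G_i)$. Theorem 6 and Fact 1 give
$$u_{i+1}\ge\beta\sqrt t\,\min\{\beta u_i/600,\ 1/t\}\ge\min\{2u_i,\ \beta/\sqrt t\}.$$
If $z\notin\Pi$, then $u_0\ge1/|E_0|$, and hence $u_\ell\ge\beta/\sqrt t$. The conversion to clauses loses a constant factor, which proves item 1.

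*Planting and simulation.* The planter starts from the coloring $x_0$ given by the witness and applies the assignment maps of all these transformations. This proves item 2.

Put $\varepsilon=(p_0/2^{B'})^2$. By Lemma 13, an $\varepsilon$-sparse set of variables of $\varphi_z$ is computed from a $p_0$-sparse set of vertices of $G_\ell$. Theorem 5 simulates the labels of these vertices with error at most $|V_0|2^{-2^\ell}\le2^{-n}$. Applying the final local map proves item 3. ∎

## Appendix D. Worst-case analysis of algorithms with advice - Proof of Theorems 7 and 8

Fix an NP-complete language $\Pi$. Let $\varepsilon$, $\gamma$ and $\varphi=\varphi_z$ be as in Theorem 2, and let $m$ be the number of clauses of $\varphi$.

**Lemma 14.** *Suppose a polynomial-time reduction maps $\varphi$ to an instance of a maximization problem with nonnegative values, together with a number $\tau>0$. Suppose further that, for constants $K$, $B$ and $\sigma<1$:*

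- *a $(K,B)$-local map takes every satisfying assignment of $\varphi$ to an optimal solution, whose value is $\tau$;*
- *if $z\notin\Pi$, every solution has value at most $\sigma\tau$.*

*Then for any constant $\rho>\sigma$, a $\rho$-approximation with $(\varepsilon/2^B)^K$-advice implies $\mathrm{NP}=\mathrm{RP}$. The analogous statement holds for minimization.*

*Proof.* Draw the set $T'$ of revealed coordinates. Let $T$ be the set of variables of $\varphi$ from which these coordinates are computed. By Lemma 13, $T$ is $\varepsilon$-sparse. Compute advice on $T'$ from $\mathrm{Sim}(z,T)$, and run the approximation algorithm for its polynomial time bound. Accept if it returns a solution of value greater than $\sigma\tau$.

If $z\notin\Pi$, we never accept. If $z\in\Pi$, the simulated advice is within distance $2^{-n}$ of true advice for a random optimal solution. With true advice, the output has value at most $\tau$ and expectation at least $\rho\tau$. It therefore exceeds $\sigma\tau$ with probability at least $(\rho-\sigma)/(1-\sigma)$. Repetition puts $\Pi$ in RP. For minimization, apply Markov's inequality to the excess over $\tau$. ∎

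**Proof of Theorem 7.** We check that the standard reductions meet the conditions of Lemma 14. Since each variable of $\varphi$ occurs a bounded number of times, all the maps below are local. For Max-3SAT, use the identity map.

*Vertex Cover.* Create a triangle for each clause, with one vertex per literal, and join complementary occurrences. The largest independent set has size equal to the maximum number of simultaneously satisfiable clauses. Given a satisfying assignment, omit the first true literal of each clause. The remaining vertices form an optimal cover of size $2m$. If $z\notin\Pi$, every cover has size at least $(2+\gamma)m$.

*Max-Cut.* Create a vertex for each literal, a complementary pair $w_C,\bar w_C$ for each clause $C$, and one vertex $o$ representing false. For $C=l_1\vee l_2\vee l_3$, add the triangles $\{l_1,l_2,w_C\}$ and $\{\bar w_C,l_3,o\}$. Join each complementary pair by an edge whose weight is twice the number of triangles meeting that pair.

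A triangle contributes $0$ or $2$ to a cut, so any cut can be made to separate all complementary pairs without losing value. Such a cut defines an assignment. The pair $w_C,\bar w_C$ can be placed so that both triangles of $C$ contribute exactly when $C$ is satisfied. A satisfying assignment thus gives a cut that attains the trivial upper bound $\tau\le14m$. The side of each vertex depends on at most three variables. If $z\notin\Pi$, every cut has value at most $\tau-2\gamma m$.

Taking the smallest of the three advice rates and of the three gaps proves item 1.

*Independent Set.* Put an explicit constant-degree regular expander on the $m$ clauses, with all nontrivial normalized eigenvalues at most $\lambda<1$ in absolute value. We use the standard bound [AFWZ95]: the fraction of $j$-vertex walks that stay inside a set of density at most $1-\gamma$ is at most $(1-\gamma(1-\lambda))^{j-1}$.

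Following [FGLSS96], create a vertex for each $j$-vertex walk and each assignment to its variables that satisfies its clauses. Join two vertices if they disagree on a variable. This graph has bounded degree, and each walk gives a clique. A satisfying assignment selects one vertex from each clique by a $(3j,B)$-local map, which is optimal. Conversely, every independent set is consistent with a single assignment. If $z\notin\Pi$, its size is therefore at most $(1-\gamma(1-\lambda))^{j-1}$ times the number of walks. Choosing $j$ so that this factor is below $\rho$ proves item 2. ∎

**Proof of Theorem 8.** For the algorithm, output the label advice. It agrees with $x^*$ on all variables of a given constraint with probability at least $((1+p)/2)^k$. By concavity, $\log_2\frac{1+p}2\ge-(1-p)$ on $[0,1]$, so this probability is at least $2^{-(1-p)k}$.

For hardness, let
$$a=\ln(1/\varepsilon)+1,\qquad c=\frac{\gamma}{6a},\qquad s=\Big\lceil\frac{\ln(1/\varepsilon)}{1-p}\Big\rceil,\qquad j=\Big\lfloor\frac k{3s}\Big\rfloor.$$
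Then $p^s\le\varepsilon$ and $s\le a/(1-p)$. The assumption on $k$ gives $k\ge3s$, and hence $j\ge k/(6s)\ge(1-p)k/(6a)$.

Replace each variable of $\varphi$ by the XOR of $s$ new variables, its shares. For every $j$-tuple of clauses, add the constraint that all $j$ clauses hold. Each constraint has arity at most $3sj\le k$. If $z\in\Pi$, uniformly random shares of the planted assignment satisfy all constraints. If $z\notin\Pi$, every assignment satisfies at most a fraction
$$(1-\gamma)^j<2^{-\gamma j}\le2^{-c(1-p)k}$$
of the constraints.

It remains to simulate advice of rate $p$. Let $T$ be the set of variables of $\varphi$ all of whose shares are revealed. Each variable lies in $T$ independently with probability $p^s\le\varepsilon$, so $T$ is $\varepsilon$-sparse. For variables in $T$, we share the values $\mathrm{Sim}(z,T)$ at random. For all other variables, the revealed shares are independent uniform bits. The resulting advice is within distance $2^{-n}$ of the true advice, and the acceptance argument in the proof of Lemma 14 completes the proof. ∎
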